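\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sper}{\operatorname{Sper}}
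\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title[The Nash-Tognoli theorem over an arbitrary field]{The Nash-Tognoli theorem over an arbitrary field and application to generic fibres of real algebraic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth projective variety over a field $K$ has one real locus for each ordering of $K$. We determine, for every field and in every positive dimension, which families of closed smooth manifolds arise in this way. A locally constant family of nonempty manifolds arises if and only if its members are cobordant and their Euler characteristics are the signatures of a quadratic form over $K$. If empty members are allowed, the form must be a trace form of a special kind, and we show that this is a stronger requirement. In particular, any cobordant manifolds can be prescribed at the real places of a number field. For function fields we obtain a converse to the theorems of Coste-Kurdyka and Parusi\'nski-Szafraniec on generic fibres of real algebraic maps.
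\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{General introduction}
Nash \cite{Nas52} and Tognoli \cite{Tog73} proved that every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set. Their theorem has been refined in many ways, see \cite{AK92,BCR98} and, for the optimal embedding dimension, the recent work of Banecki \cite{Ban26}. One line of refinement concerns the field of coefficients. By Coste and Shiota \cite{CS92}, real algebraic numbers suffice. Ghiloni and Savi \cite{GS} proved that rational numbers suffice, and Savi \cite{Sav} obtained the same result for manifolds with submanifolds in general position.

Each of these fields has exactly one ordering. Over a field $K$ with several orderings, one system of equations describes several manifolds. Indeed, if $X$ is a smooth projective $K$-variety and $P$ is an ordering of $K$ with real closure $R_P$, then $X(R_P)$ has a well defined diffeomorphism type $X[P]$, which is a locally constant function of $P$ (see Subsection \ref{subsec:models}). If $K$ is a number field, these manifolds are the real loci of the Galois conjugates of $X$. If $K$ is the function field of a real variety, they are the real loci of the general fibres of an algebraic family.

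\subsection*{The simultaneous algebraicity problem}
The manifolds $X[P]$ are not independent of each other. By Borel and Haefliger \cite{BH61}, their Stiefel-Whitney numbers are the Chern numbers of $X$ modulo $2$, so they are all cobordant. There are also restrictions on the Euler characteristic. Coste and Kurdyka \cite{CK98} proved that, for a family over an irreducible real variety, the Euler characteristic of the general fibres modulo $4$ is governed by the sign of one polynomial. Parusi\'nski and Szafraniec \cite{PS97,PS98} proved that the Euler characteristic itself is a sum of signs of polynomials. This is a basic fact in the theory of algebraically constructible functions of McCrory and Parusi\'nski \cite{MP97}.

These results leave open whether there are other restrictions, for instance on the number of components, the Betti numbers, the fundamental groups or the smooth structures. We consider the question in the following form.

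\medskip
\noindent\textsc{Simultaneous algebraicity problem.} \emph{Let $K$ be a field. Which families $(M_P)$ of closed manifolds, indexed by the orderings of $K$, are the families of real loci of a smooth projective $K$-variety?}
\medskip

Constant families occur over every field by \cite{GS}. The description of links of isolated singularities by Akbulut and King \cite{AK81} gives one-parameter degenerations with an arbitrary null-cobordant manifold on one side and the empty set on the other. We have found no general existence theorem in the literature, even for number fields, and no earlier formulation of the problem for an arbitrary field.

The main difficulty is that polynomial approximation does not distinguish all orderings. The $2^k$ orderings of $\R(\!(t_1)\!)\cdots(\!(t_k)\!)$ specialize to the same real point and, for $k\geq2$, no element of this field is positive at exactly one of them. Nevertheless, our theorem gives a threefold whose real locus is any prescribed closed $3$-manifold at one of these orderings and is empty at all the others.

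\subsection*{Further developments and open problems}
Two related questions are not addressed here.

\smallskip
\noindent\textsc{Special fibres:} Our families are smooth over a Zariski open subset of the base which we do not control. Which smooth fibres can occur when the discriminant is prescribed?

\smallskip
\noindent\textsc{Complexity:} We give no bounds for the degrees of our varieties. For example, what is the least genus of a curve over $\R(t_1,\dots,t_k)$ whose real locus is one circle when all the $t_i$ are positive and is empty otherwise?

\subsection*{Structure of the paper \& Main Theorem}
Section \ref{sec:1} sets up the language of real loci over finitely generated fields and collects some elementary constructions.

In Section \ref{sec:2} we realize every family of cobordant manifolds up to additional spherical components. We fill cobordisms with hypersurfaces so that only balls remain, an idea due to Akbulut and King \cite{AK81}. Our hypersurfaces are real only at prescribed orderings. The ambient manifold is made algebraic over $\Q$ by a theorem of Savi \cite{Sav}.

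In Section \ref{sec:3} we remove the additional spheres by connected sums defined over $K$. The points at which the sums are needed depend arbitrarily on the ordering. We reach them through a switching network, built with the commutator trick of Barrington \cite{Bar89}.

Section \ref{sec:4} contains the proof of the theorem below and its applications to number fields and to generic fibres. Throughout the paper, closed manifolds are smooth and may be disconnected or empty, and cobordism is unoriented. We denote by $\Sper K$ the space of orderings of $K$. Its topology is generated by the sets $\{P: a>_P0\}$, with $a\in K$.

\begin{mthm}
Let $K$ be a formally real field, let $n\geq1$ and let $P\mapsto M_P$ be a locally constant map from $\Sper K$ to the set of diffeomorphism types of closed $n$-manifolds. There exists a smooth projective $K$-variety $X$ of dimension $n$ with $X[P]=M_P$ for every $P$ if and only if the following conditions hold.
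\begin{enumerate}
\item[(a)] The manifolds $M_P$ are all cobordant.
\item[(b)] There are a finite \'etale $K$-algebra $L$ and a unit $a\in L$ such that, for every $P$, the signature at $P$ of the form $x\mapsto\operatorname{Tr}_{L/K}(ax^2)$ is $\chi(M_P)$, and such that there is no $K$-homomorphism $L\to R_P$ when $M_P=\varnothing$.
\end{enumerate}
In this case $X$ can be chosen geometrically connected.
\end{mthm}

If $n$ is odd, then (b) always holds, with $L=0$. If no $M_P$ is empty, then (b) says exactly that $P\mapsto\chi(M_P)$ is the signature of a quadratic form over $K$, as one sees by taking $L=K^m$.

\section{Review on real loci over finitely generated fields}\label{sec:1}

\emph{In Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}, $K$ is a formally real field which is finitely generated over $\Q$, and $n\geq 1$.}

\subsection{Real embeddings and models}\label{subsec:models}
Let $\Sigma$ be the set of embeddings $\sigma:K\to\R$. For a $K$-scheme $X$, we denote by $X_\sigma$ the set of real points of $X\otimes_{K,\sigma}\R$. A subset of $\Sigma$ is \emph{constructible} if it is a finite Boolean combination of sets $\{\sigma:\sigma(a)>0\}$. A function on $\Sigma$ is \emph{constructible} if it takes finitely many values and has constructible fibres.

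Write $K=\Q(B)$ with $B$ a smooth affine integral $\Q$-variety. Then $\Sigma$ is the set of points of $B(\R)$ lying over the generic point of $B$, and it is dense in $B(\R)$. By the Tarski-Seidenberg principle, the signs given by an ordering to finitely many elements of $K^\times$ are attained on a nonempty open subset of $B(\R)$. Hence $\Sigma$ is dense in the compact space $\Sper K$, and constructible functions on $\Sigma$ correspond bijectively to locally constant functions on $\Sper K$.

The connected components of $B(\R)$ are semialgebraic over $\Q$, so they meet $\Sigma$ in constructible sets. If $X$ is smooth and projective over $K$, it extends to a smooth projective family over $B$, after shrinking $B$. By Ehresmann's theorem, the diffeomorphism type of $X_\sigma$ is a constructible function of $\sigma$. We denote its extension to $\Sper K$ by $P\mapsto X[P]$. Over an arbitrary field, we define $X[P]$ by descending $X$ to a finitely generated subfield and restricting $P$. By the density of $\Sigma$, the result does not depend on the descent.

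\begin{definition}
A \emph{model} is a smooth quasi-projective $K$-scheme $X$ of pure dimension such that $X_\sigma$ is compact for every $\sigma\in\Sigma$. Its dimension is $n$ unless otherwise stated. A family $(M_\sigma)_{\sigma\in\Sigma}$ is \emph{realizable} if there is a model $X$ with $X_\sigma\cong M_\sigma$ for every $\sigma$.
\end{definition}

By resolution of singularities, a model $X$ is a dense open subscheme of a smooth projective scheme $\overline X$. The set $X_\sigma$ is dense and closed in $\overline X_\sigma$, so the real loci are unchanged. Removing the quadric $\sum x_i^2=0$ from $\overline X$, we may also take $X$ affine.

The next lemma lets us choose small parameters uniformly in $\sigma$.

\begin{lemma}\label{lem:small}
Let $\varphi(\delta)$ be a first-order formula in the language of ordered fields, with parameters in $K$. Suppose that, for each $\sigma$, it holds for all sufficiently small $\delta>0$. Then there is $\delta_0\in K$ such that, for each $\sigma$, we have $\sigma(\delta_0)>0$ and $\varphi$ holds on $(0,\sigma(\delta_0)]$.
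\end{lemma}

\begin{proof}
By quantifier elimination, the truth of $\varphi$ depends only on the signs of finitely many nonzero polynomials $\delta^e(c_0+c_1\delta+\dots)\in K[\delta]$, with $c_0\neq0$. Set $\delta_0:=(2+\sum(c_j/c_0)^2)^{-1}$, summing over all these polynomials and all $j$. By Cauchy's bound, none of the polynomials has a root in $(0,\sigma(\delta_0)]$.
\end{proof}

\subsection{Nearby fibres and connected models}

\begin{lemma}\label{lem:nearby}
Let $V$ be an affine $K$-scheme of finite type and let $t\in\Oo(V)$. Suppose that the real loci of $X_0:=\{t=0\}$ are compact and that $V$ is smooth of dimension $n+1$ along them. Then there is $h\in\Oo(V)$ such that, for $t':=t(1+h^2)$:
\begin{enumerate}
\item[(i)] the set $\{|t'|\leq1\}\subset V_\sigma$ is compact for every $\sigma$;
\item[(ii)] there is a model $X$ such that each $X_\sigma$ is diffeomorphic to $\{t'=\delta\}\subset V_\sigma$ for all small $\delta>0$.
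\end{enumerate}
\end{lemma}

\begin{proof}
Embed $V$ in $\A^m$. By Lemma \ref{lem:small}, there is $c\in K$ such that $|x|^2<\sigma(c)$ on $(X_0)_\sigma$ for every $\sigma$. By quantifier elimination and the density of $\Sigma$, the same bound holds over every real closed extension of $K$. The formal Positivstellensatz \cite[\S4.4]{BCR98} gives $h\in\Oo(V)$ and sums of squares $s_0,s_1\in\Oo(V)$ such that
\[
th=1+s_0+s_1(|x|^2-c).
\]
Thus $|t'|\geq2|th|\geq2$ wherever $|x|^2\geq\sigma(c)$, which proves (i).

By (i), for small $\delta>0$ the real points of $\{t'=\delta\}$ are smooth points of $V$ of dimension $n+1$. They are also regular points of $t'$, which has finitely many critical values. Let $\delta_0$ be given by Lemma \ref{lem:small} for these properties. By Ehresmann's theorem, the smooth $n$-dimensional locus of $\{t'=\delta_0\}$ satisfies (ii).
\end{proof}

\begin{lemma}\label{lem:connected}
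Every realizable family is realized by a smooth projective geometrically connected variety.
\end{lemma}

\begin{proof}
If all the manifolds are empty, take the quadric $\sum x_i^2=0$ in $\PP^{n+1}$. Otherwise let $X$ be an affine model. We first exhibit $X$ as a principal divisor in an affine modification of $\A^{n+1}$.

A general linear projection maps $X$ birationally onto a reduced hypersurface $\{f=0\}$ of $\A^{n+1}=\Spec A$. So there is $b\in A$, not a zero divisor in $\Oo(X)$, with $A[1/b]/(f)=\Oo(X)[1/b]$. Write $\Oo(X)=A[x_1,\dots,x_m]/(r_1,\dots,r_s)$ and lift each $x_i$ to $g_i\in A[1/b]$. Then $r_j(g)\in fA[1/b]$. Hence, for $k$ large and $t:=f/b^k$, we have $r_j(g)\in tA$ for every $j$.

Let $A':=A[g_1,\dots,g_m,t]\subset A[1/b]$ and $V:=\Spec A'$. There are surjections $\Oo(X)\to A'/(t)\to\Oo(X)$ whose composite is the identity, so $X=\{t=0\}$. The scheme $V$ is geometrically integral of dimension $n+1\geq 2$, and it is smooth along the smooth Cartier divisor $X$.

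Take $t'$ as in Lemma \ref{lem:nearby} and let $z$ be the coordinates of an affine embedding of $V$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}, for a general affine-linear function $\ell(z)$ over $K$ and all but finitely many $\eta\in K$, the divisor
\[
t'\cdot(1+|z|^2)=\eta\,\ell(z)
\]
is geometrically irreducible. The function $\ell/(1+|z|^2)$ is bounded on each $V_\sigma$. So, for small $\eta$, the real locus of this divisor lies in $\{|t'|\leq1\}$ and is a regular perturbation of $X_\sigma$. Choose $\eta\in K$ by Lemma \ref{lem:small}, dividing it by an integer to avoid the exceptional values. The smooth locus of the divisor is a geometrically irreducible model, and we compactify it.
\end{proof}

\subsection{Counting functions and the Euler characteristic}
We call a finite \'etale $K$-scheme $Z$ a \emph{$K$-set}. Its \emph{support} is $\{\sigma:Z_\sigma\neq\varnothing\}$. Since $K$ is infinite, every $K$-set embeds in $\A^1_K$. Every constructible set is the support of a $K$-set. Indeed, it is a disjoint union of sets $\{a_1>0,\dots,a_k>0\}$ with $a_j\in K^\times$, and such a set is the support of $\{x_1^2=a_1,\dots,x_k^2=a_k\}$.

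We write $\Sigma_Z:=\bigsqcup_\sigma Z_\sigma$. This is the set of real embeddings of the residue fields of $Z$. Its constructible subsets are the finite disjoint unions of sets $\{a_1>0,\dots,a_k>0\}$ with $a_j\in\Oo(Z)^\times$.

\begin{definition}
Let $U\subset\Sigma$ be constructible. For a $K$-set $Z$ with support contained in $U$ and for $a\in\Oo(Z)^\times$, consider the functions
\[
\#(Z,a):\sigma\mapsto\#\{z\in Z_\sigma:a(z)>0\},\qquad
\sgn(Z,a):\sigma\mapsto\sum_{z\in Z_\sigma}\sgn a(z).
\]
We denote by $\Aa(U)$ the group of differences of two functions of the first kind, and by $\Ss(U)$ the group of functions of the second kind.
\end{definition}

Note that $\sgn(Z,a)$ is the signature of the trace form $\operatorname{Tr}(ax^2)$ on $\Oo(Z)$.

\begin{lemma}\label{lem:half}
If $f:\Sigma\to\Z$ satisfies $2f\in\Ss(U)$, then $f\in\Aa(U)$.
\end{lemma}

\begin{proof}
Write $2f=\sgn(Z,a)=2\#(Z,a)-\#(Z,1)$ and $Z=\{p=0\}\subset\A^1$. For each $\sigma$, the separable polynomial $p$ has an even number of real roots, so $p'$ is positive at exactly half of them. Thus $f=\#(Z,a)-\#(Z,p')$.
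\end{proof}

The following is the standard Morse-theoretic argument for the smooth proper case of the theorem of Parusi\'nski and Szafraniec.

\begin{lemma}\label{lem:morse}
Let $X$ be a model of any dimension. There are a $K$-set $Z\subset X$ and $a\in\Oo(Z)^\times$ such that, for every $\sigma$, the set $Z_\sigma$ meets every component of $X_\sigma$ and $\chi(X_\sigma)=\sgn(Z,a)(\sigma)$.
\end{lemma}

\begin{proof}
After removing a closed subset without real points, we may assume that $X$ is closed in $\A^m$. By generic smoothness applied to the conormal variety, a general linear form over $K$ has a finite \'etale critical scheme $Z$ on $X$. Let $a$ be its Hessian determinant, computed in any bases of the tangent spaces. On $X_\sigma$ the form is a Morse function with critical set $Z_\sigma$, and $\sgn a(z)=(-1)^{\operatorname{index}(z)}$.
\end{proof}

\section{Models up to spheres}\label{sec:2}

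\subsection{Nets of hypersurfaces}
Let $N$ be a closed manifold of dimension $n+1$.

\begin{definition}
A compact submanifold with corners $Q\subset N$ of dimension $n+1$ is a \emph{cell} if there are a smooth closed ball $\ball\subset\operatorname{Int}Q$ and a smooth vector field $\xi$ on $Q$ with the following properties: $\xi$ points strictly into $Q$ along every boundary face, it points strictly into $\ball$ along $\partial\ball$, and all its forward trajectories enter $\ball$.
\end{definition}

By compactness, the time needed to enter $\ball$ is bounded. Hence every trajectory in $Q\setminus\operatorname{Int}\ball$ runs from $\partial Q$ to $\partial\ball$.

Let $F:N\to\R$ be a smooth function with no critical value in $[-1,1]$. Set $Y:=F^{-1}(0)$ and identify $F^{-1}([-1,1])$ with $Y\times[-1,1]$, so that $F$ is the second projection. A \emph{region} is a union of components of $\{F\geq0\}$, or a union of components of $\{F\leq0\}$. For a region $R$, set $R^\sharp:=R\cup(\partial R\times[-1,1])$.

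\begin{lemma}\label{lem:net}
Let $m\geq1$. There are a finite set $\Vv\subset N\setminus Y$, smooth functions $f_v:N\to\R$ for $v\in\Vv$, and a compact interval $J$ of positive length, such that every region $R$ has the following properties.
\begin{enumerate}
\item[(i)] $f_v^{-1}(J)\subset\operatorname{Int}R^\sharp$ for every $v\in\Vv\cap R$.
\item[(ii)] Let $C\subset J$ with $1\leq|C|\leq m$. Along $R$, the level sets $\{F=0\}$ and $\{f_v=c\}$, for $v\in\Vv\cap R$ and $c\in C$, are regular and in general position. Moreover, every nonempty set
\begin{equation}\label{eq:chamber}
Q=R\cap\bigcap_{v\in\Vv\cap R}f_v^{-1}(I_v),
\end{equation}
where each $I_v$ is the closure of a component of $\R\setminus C$, is a cell.
\end{enumerate}
These properties persist under $C^1$-small perturbations of $F$ and of the $f_v$. Here $R$ is replaced by the corresponding perturbed region, while $R^\sharp$ is kept fixed.
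\end{lemma}

\begin{proof}
Triangulate $Y\times[-1,1]$ as a product, with all vertices in $Y\times\{\pm1\}$, and extend to a smooth triangulation of $N$ \cite[Theorem 10.6]{Mun66}. Let $\Vv$ be the set of vertices and let $\lambda_v:N\to[0,1]$ be the barycentric coordinates. On $Y\times[-1,1]$ we have $F=\sum_vF(v)\lambda_v$. Therefore $\sum_{v\in\Vv\cap R}\lambda_v\geq1/2$ on $R$. Set
\[
\varepsilon:=\frac1{10(n+2)},\qquad J:=[2\varepsilon,3\varepsilon].
\]
At every point of $R$, some $w\in\Vv\cap R$ has $\lambda_w\geq5\varepsilon$.

The functions $\lambda_v$ are Lipschitz. Let $f_v$ be obtained from $\lambda_v$ by mollification in charts and a partition of unity. As the mollification becomes finer, $f_v\to\lambda_v$ uniformly. We also have the following property.

\smallskip
$(*)$ \emph{If $\xi$ is a continuous vector field on an open set and $\xi\lambda_v$ agrees almost everywhere with a continuous function $g$, then $\xi f_v\to g$ uniformly on compact sets.}
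\smallskip

\noindent Indeed, up to an error tending to zero, $(\xi f_v)(x)$ is an average of $(d\lambda_v)_y(\xi(x))$ over points $y$ close to $x$. Since $d\lambda_v$ is bounded, we may replace $\xi(x)$ by $\xi(y)$.

Assume $|f_v-\lambda_v|<\varepsilon$. Then $f_v^{-1}(J)$ lies in the open star of $v$, which gives (i).

\smallskip
\emph{General position.} Let $x\in R$, let $\tau$ be the set of $v\in\Vv\cap R$ with $\varepsilon\leq\lambda_v(x)\leq4\varepsilon$, and choose $w\in\Vv\cap R$ with $\lambda_w(x)\geq5\varepsilon$. Near $x$, a function $f_v$ with $v\in\Vv\cap R$ can take a value in $J$ only if $v\in\tau$. For $v\in\tau$, the edge vector $v-w$ defines a continuous vector field near $x$, constant on each simplex. These fields are dual to the functions $\lambda_v$, $v\in\tau$. If $x\in\partial R$, they annihilate $F$. In that case we add the field $w'-w$, where $w'\notin R$ is a vertex of the smallest simplex containing $x$. It annihilates the $\lambda_v$, $v\in\tau$, but not $F$. By $(*)$ and compactness, a sufficiently fine mollification gives regularity and general position for all levels in $J$.

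\smallskip
\emph{Cells.} First fix one set $C\subset J$ of each cardinality $1,\dots,m$. There are then only finitely many choices of $R$, $C$ and $(I_v)$. Let $Q\neq\varnothing$ be as in \eqref{eq:chamber}, and let $\Delta$ be the set of those $v$ for which $I_v$ is bounded below. Then
\[
Q\subset N_\Delta:=\{\lambda_v\geq\varepsilon\text{ for all }v\in\Delta\}.
\]
Some $I_w$ is unbounded above, because some $f_w$ exceeds $3\varepsilon$ at a given point of $Q$. Thus $\Delta$ spans a simplex, and $N_\Delta$ is a compact subset of its open star.

Define a point $o$ of this open simplex as follows. If $I_v$ is bounded, $\lambda_v(o)$ is its midpoint. The other vertices of $\Delta$ share the remaining mass equally, so each receives at least $7\varepsilon$. Then $o\in\operatorname{Int}R$ and $\lambda_v(o)\in\operatorname{Int}I_v$ for every $v\in\Vv\cap R$.

On the open star of $\Delta$, consider the continuous vector field given on each simplex by $\xi(x):=o-x$. It satisfies $\xi\lambda_v=\lambda_v(o)-\lambda_v$. It points strictly into $R$ along $\partial R$, where $\xi F=F(o)=\pm1$. In a smooth chart $y$ centred at $o$ we have $\xi=-y+O(|y|^2)$. So $\xi$ points strictly into a small coordinate ball $\ball\subset\operatorname{Int}R$, on which $\lambda_v\in\operatorname{Int}I_v$ for every $v\in\Vv\cap R$.

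By $(*)$, a sufficiently fine mollification has three properties. The ball $\ball$ lies in $\operatorname{Int}Q$. The function $\xi f_v$ is so close to $\lambda_v(o)-f_v$ on $N_\Delta$ that $\xi$ points strictly into $Q$ along each face. Finally,
\[
\xi\Big(\sum_{v\in\Vv}(f_v-\lambda_v(o))^2\Big)<0\quad\text{on }N_\Delta\setminus\operatorname{Int}\ball,
\]
because the left-hand side tends uniformly to $-2\sum_v(\lambda_v-\lambda_v(o))^2$. These strict inequalities remain true when $\xi$ is replaced by a nearby smooth field. Hence $Q$ is a cell.

So far we have imposed finitely many strict inequalities on compact sets, so everything is stable under $C^1$-small perturbations. An arbitrary $C\subset J$ with $1\leq|C|\leq m$ can be moved inside $J$ to the chosen set of the same cardinality. General position holds throughout, so the decomposition of $R$ changes by an isotopy. This proves (ii) for every $C$.
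\end{proof}

\subsection{Nets defined over $K$}
A subset $N\subset\R^m$ of dimension $d$ is a \emph{$\Q$-nonsingular $\Q$-algebraic set} if it is the zero set of its ideal $I_\Q(N)\subset\Q[x_1,\dots,x_m]$ and the scheme defined by this ideal is smooth of dimension $d$ at all real points. We use the following case of Savi's relative Nash-Tognoli theorem.

\begin{theorem}[{\cite[Theorem 4.2]{Sav}}]\label{thm:savi}
Let $N$ be a closed manifold and let $M\subset N$ be a closed submanifold. Then $(N,M)$ is diffeomorphic to a pair of $\Q$-nonsingular $\Q$-algebraic subsets of some $\R^m$.
\end{theorem}

For such a pair, the Jacobian criterion and a partition of unity show that every smooth function on $N$ vanishing on $M$ is a combination of generators of $I_\Q(M)$ with smooth coefficients. It is therefore a $C^1$-limit of elements of $I_\Q(M)$.

\begin{proposition}\label{prop:stable}
Let $(M_\sigma)$ be a constructible family of cobordant closed $n$-manifolds and let $U:=\{\sigma:M_\sigma\neq\varnothing\}$. There are a model $X$ and a constructible function $r\geq0$, vanishing outside $U$, such that $X_\sigma$ is the disjoint union of $M_\sigma$ and $r(\sigma)$ copies of the standard sphere $\sph^n$.
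\end{proposition}

\begin{proof}
In Steps 1 and 2 we ignore the requirement that $r$ vanish outside $U$.

\smallskip
\emph{Step 1: the equation.} Write $\Sigma=U_1\sqcup\dots\sqcup U_k$, with $U_i$ constructible and $M_\sigma=M_i$ on $U_i$. Let $M_i'$ be a second copy of $M_i$, let $T_i$ be a cylinder from $M_i$ to $M_i'$, and let $W_i$ be a cobordism from $M_i'$ to $M_{i+1}$, with indices modulo $k$. These glue to a closed manifold
\[
N=T_1\cup W_1\cup\dots\cup T_k\cup W_k.
\]
Choose $F$ as in the previous subsection, vanishing exactly on the $M_i$ and the $M_i'$, positive inside the $T_i$ and negative inside the $W_i$. Consider the regions
\[
R_i^+:=T_1\cup\dots\cup T_{i-1},\qquad R_i^-:=W_i\cup\dots\cup W_{k-1}.
\]
The sets $(R_i^+)^\sharp$, $(R_i^-)^\sharp$, $M_i$ and $M_k'$ are pairwise disjoint, and
\begin{equation}\label{eq:zeros}
F^{-1}(0)=\partial R_i^+\sqcup\partial R_i^-\sqcup M_i\sqcup M_k'.
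\end{equation}

Let $Z_i$ be a $K$-set with support $U_i$. Apply Lemma \ref{lem:net} with $m$ at least the degree of every $Z_i$. By Theorem \ref{thm:savi}, we may assume that $N$ and $M_k'$ are $\Q$-nonsingular $\Q$-algebraic sets. After a small perturbation, the $f_v$ are polynomials over $\Q$ and $F\in I_\Q(M_k')$. We keep the same names for the perturbed regions and hypersurfaces. Choose also $\beta_i\in I_\Q(M_k')$, positive on $(R_i^+)^\sharp$ and negative on $(R_i^-)^\sharp$.

Write $Z_i=\{p_i=0\}\subset\A^1$. By Lemma \ref{lem:small}, after an affine change of coordinate over $K$, the real roots of $p_i$ lie in $J$ for every $\sigma$. They are simple, and there is at least one exactly when $\sigma\in U_i$. Define
\[
G_i:=\prod_{v\in\Vv\cap(R_i^+\cup R_i^-)}p_i(f_v),\qquad
\Phi_\delta:=F\prod_jG_j^2-\delta\sum_i\beta_i\prod_{j\neq i}G_j^2 .
\]

\emph{Step 2: the real zeros.} Fix $\sigma\in U_i$ and let $\delta>0$ be small. For $j\neq i$, the function $G_j$ has no zero on $N$. So, with $u:=\sum_{j\neq i}\beta_j/G_j^2$, the equation $\Phi_\delta=0$ reads
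\begin{equation}\label{eq:level}
(F-\delta u)\,G_i^2=\delta\beta_i .
\end{equation}
Its solutions are close to $\{FG_i=0\}$. Near $M_i\cup M_k'$ the function $G_i$ does not vanish, so the solutions there are regular and form a copy of $M_i\sqcup M_k'$. The second copy is $M_k'$ itself, because $\Phi_\delta$ vanishes on $M_k'$. By \eqref{eq:zeros} and Lemma \ref{lem:net}(i), all other solutions lie in $(R_i^+)^\sharp\cup(R_i^-)^\sharp$. We treat $R_i^+$. The case of $R_i^-$ follows by changing the signs of $F$, $u$ and $\beta_i$.

On $(R_i^+)^\sharp$ we have $\beta_i>0$, so a solution satisfies $F-\delta u>0$ and $G_i\neq0$. Let $C$ be the set of real roots of $p_i$. For each cell $Q$ of $R_i^+$ as in \eqref{eq:chamber}, let $Q_\delta$ be the set obtained by moving the wall $F=0$ to $F=\delta u$. Every solution lies in the interior of some $Q_\delta$. Extend the field $\xi$ of $Q$ to a neighbourhood. For small $\delta$, the set $Q_\delta$ is a cell with the same $\xi$ and $\ball$.

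On $Q_\delta$, equation \eqref{eq:level} is $\psi=\delta$, where $\psi:=(F-\delta u)G_i^2/\beta_i$. We have $\psi=0$ on $\partial Q_\delta$ and $\psi>\delta$ on $\ball$. In the interior of $Q_\delta$,
\[
\xi\log\psi=\frac{\xi(F-\delta u)}{F-\delta u}+2\sum_{v\in\Vv\cap R_i^+}\ \sum_{c\in C}\frac{\xi f_v}{f_v-c}+O(1).
\]
Since $\xi$ points strictly inwards, each fraction is bounded below and tends to $+\infty$ when its denominator tends to zero, uniformly in $\delta$. On $\{\psi=\delta\}$ some denominator is small, so $\xi\psi>0$ there. Hence every trajectory from $\partial Q_\delta$ to $\partial\ball$ crosses $\{\psi=\delta\}$ exactly once, and transversally. This level set is therefore regular and diffeomorphic to $\partial\ball=\sph^n$.

We have shown that, for small $\delta$, the zero set of $\Phi_\delta$ on $N$ is regular and consists of $M_k'$, a copy of $M_\sigma$ and some spheres. Let $\delta_0\in K$ be given by Lemma \ref{lem:small} for the regularity of this zero set. By Ehresmann's theorem, the same description holds for $\delta=\sigma(\delta_0)$. In the $K$-scheme defined by $I_\Q(N)$ and $\Phi_{\delta_0}$, take the smooth $n$-dimensional locus and remove the zero set of $I_\Q(M_k')$. This is the required model.

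\smallskip
\emph{Step 3: empty members.} Suppose that $U\neq\Sigma$, so that every $M_\sigma$ is null-cobordant. Let $Z\subset\A^1$ be a $K$-set with support $U$. For $z\in Z_\sigma$, set $M_z:=M_\sigma$ if $z$ is the least point of $Z_\sigma$, and $M_z:=\varnothing$ otherwise. This is a constructible family of cobordant manifolds on $\Sigma_Z$. Apply Steps 1 and 2 over each formally real residue field of $Z$, and regard the disjoint union of the resulting models as a $K$-scheme $X$. Then $X_\sigma=\bigsqcup_{z\in Z_\sigma}X_z$, which has the required form.
\end{proof}

In odd dimensions we will need to adjust the number of spheres.

\begin{lemma}\label{lem:odd}
Let $n$ be odd and let $U\subset\Sigma$ be constructible. There is a model whose real loci are disjoint unions of $s(\sigma)$ copies of $\sph^n$, where $s-\mathbf 1_U\in\Aa(U)$. In particular, $s$ vanishes outside $U$.
\end{lemma}

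\begin{proof}
Let $N$ be a $\Q$-nonsingular $\Q$-algebraic set diffeomorphic to $\PP^{n+1}(\R)$, so that $\chi(N)=1$. Take $F=2$ and $R=N$. As in Step 1 above, form $G:=\prod_{v\in\Vv}p(f_v)$, where $p$ has real roots exactly on $U$. For $\sigma\in U$ and small $\delta$, the argument of Step 2 shows that $\{G^2\geq\delta\}$ is a disjoint union of closed balls, one in each cell. Let $s(\sigma)$ be their number. For $\sigma\notin U$ and small $\delta$, we have $G^2>\delta$ on $N$, and we set $s(\sigma):=0$.

Choose $\delta_0$ by Lemma \ref{lem:small}. The equation $G^2=\delta_0$ gives a model consisting of $s(\sigma)$ spheres. The equation $G^2+w^2=\delta_0$ in $N\times\A^1$ gives a model of even dimension $n+1$. It is empty outside $U$, and on $U$ it is the double of $N$ minus $s(\sigma)$ open balls. Its Euler characteristic is $2(\mathbf 1_U-s)$. We conclude by Lemmas \ref{lem:morse} and \ref{lem:half}.
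\end{proof}

\section{Connected sums over $K$}\label{sec:3}

\subsection{Surgery along $K$-sets}
By a \emph{$0$-surgery} on two points of a manifold we mean the removal of small open coordinate balls about them, followed by the identification of the boundary spheres by a linear isometry.

\begin{lemma}\label{lem:surgery}
Let $X$ be a model, let $E$ be a $K$-set and let $(\partial_0,\partial_1):E\sqcup E\to X$ be a closed embedding. There is a model $X'$ such that each $X'_\sigma$ is obtained from $X_\sigma$ by $0$-surgeries on the pairs $(\partial_0e,\partial_1e)$, for $e\in E_\sigma$.
\end{lemma}

\begin{proof}
We may assume that $X$ is projective. Blow up the image of $E\sqcup E$. Bases of the tangent spaces identify each of the two exceptional divisors $D_0,D_1$ with $D:=\PP^{n-1}_E$. Let $X_0$ be the scheme obtained by gluing $D_0$ to $D_1$ \cite{Fer03}. It is projective: if $H$ is ample on $X$ and $k$ is large, the ample class $kH-D_0-D_1$ restricts to $\Oo(1)$ on both divisors, and so it descends.

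The scheme $X_0$ has ordinary double normal crossings along $D$. Its sheaf $\mathcal{E}xt^1(\Omega_{X_0},\Oo_{X_0})$ is the tensor product $\Oo_D(-2)$ of the two normal bundles \cite[\S2]{Fri83}. The quadric $\sum x_i^2=0$ in $D$ has no real points. Cut it out in a projective embedding of $X_0$ by forms of the same degree, and remove from $X_0$ the zero set of the sum of their squares. This does not change the real loci. Now $X_0$ is affine and $\Oo_D(-2)$ is trivial.

A generator of this sheaf defines a flat deformation of $X_0$ over $K[t]/(t^2)$, given along $D$ by $xy=t$ in \'etale coordinates. It is a syntomic algebra, that is, a flat relative local complete intersection. Every syntomic algebra over a quotient of a ring lifts to a syntomic algebra over the ring \cite[Tag 07M8]{Sta}. So the deformation is induced by an affine scheme $V$, flat and of finite type over $K[t]$. At a point of $X_0$, the element $t^2$ lies in the square of the maximal ideal. Hence the tangent space of $V$ there has dimension $n+1$, and $V$ is smooth along $X_0$.

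Let $t'$ and $X'$ be given by Lemma \ref{lem:nearby}. Away from $D_\sigma$, the fibre $\{t'=\delta\}$ is a parallel copy of $(X_0)_\sigma$. A component $\PP^{n-1}(\R)$ of $D_\sigma$ has a tubular neighbourhood $\nu_0\oplus\nu_1$ in $V_\sigma$, where $\nu_j$ is the normal line bundle of $D_j$ and the two summands are the two branches of $(X_0)_\sigma$. After rescaling one fibre coordinate, $t'$ is a nondegenerate pairing of $\nu_0$ with $\nu_1$. Thus $\{t'=\delta\}$ joins the sphere bundles of $\nu_0$ and $\nu_1$ by a map covering the identity of $\PP^{n-1}(\R)$. These sphere bundles are the boundaries of small balls about $\partial_0e$ and $\partial_1e$, and the map is $\pm\mathrm{id}$.
\end{proof}

\begin{definition}
A \emph{network} on a model $X$ consists of $K$-sets $H$ and $E$, a morphism $(\partial_0,\partial_1):E\sqcup E\to X\sqcup H$ and a \emph{label} $a\in\Oo(E)^\times$. Its graph $\Gamma_\sigma$ has as vertices the components of $X_\sigma$ and the points of $H_\sigma$. Its edges are the points $e\in E_\sigma$ with $a(e)>0$, attached by $\partial_0$ and $\partial_1$.
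\end{definition}

\begin{lemma}\label{lem:network}
Consider a network on a model $X$ such that every $\Gamma_\sigma$ is a forest. Suppose that each tree contains a distinguished component of $X_\sigma$, and that all other components of $X_\sigma$ in the tree are standard spheres. Then the family of the unions of the distinguished components is realizable.
\end{lemma}

\begin{proof}
Let $Z\subset X$ be the reduced image of the part of $E\sqcup E$ which maps to $X$. Add a copy of $Z$ to $H$ and redirect that part to this copy. Join the copy to $Z\subset X$ by new edges with label $1$. This replaces each vertex of $\Gamma_\sigma$ coming from $X_\sigma$ by a star, so the hypotheses are preserved. Now the part of $E\sqcup E$ mapping to $X$ is embedded.

Next replace $H$ by its product with the projective quadric $x_1^2+\dots+x_{n+1}^2=x_0^2$, whose real locus is $\sph^n$. This quadric contains a copy of $\PP^1_K$. By the primitive element theorem, the part of $E\sqcup E$ mapping to $H$ lifts to a closed embedding into the product.

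By Lemma \ref{lem:small}, after multiplying $a$ by a square in $K$, we may assume that $a+1$ is a unit and that $|a|<1$ at all real points. Add to our scheme the model
\[
\{(x,y)\in\A^1_E\times_E\A^n_E:\ |y|^2=(x^2+a)(1-x^2)\}.
\]
Over $e\in E_\sigma$, its real locus is one standard sphere if $a(e)>0$. If $a(e)<0$, it consists of two standard spheres, containing the points $(-1,0)$ and $(1,0)$ respectively. Apply Lemma \ref{lem:surgery} to the pairs $(\partial_0e,(-1,0))$ and $(\partial_1e,(1,0))$. For each $\sigma$, these surgeries are connected sums along a forest. Each of its trees consists of one distinguished component and of standard spheres, and a connected sum with $\sph^n$ does not change the diffeomorphism type.
\end{proof}

\subsection{Selectors and absorption of spheres}
An edge of a network is controlled by the sign of one element. The next lemma produces a two-way switch controlled by an arbitrary constructible set. Its proof is a variant of the commutator construction in \cite{Bar89}.

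\begin{lemma}\label{lem:selector}
Let $T$ be a $K$-set and let $S\subset\Sigma_T$ be constructible. There is a finite graph, with edges labelled by elements of $\Oo(T)^\times$ and with three marked vertices $\mathsf l,\mathsf r,\mathsf s$, which has the following property. For each $\tau\in\Sigma_T$, the vertices together with the edges whose label is positive at $\tau$ form a forest with two trees, and:
\begin{enumerate}
\item[(i)] if $\tau\notin S$, one tree contains $\mathsf l$ and $\mathsf r$, and the other contains $\mathsf s$;
\item[(ii)] if $\tau\in S$, one tree contains $\mathsf l$ and $\mathsf s$, and the other contains $\mathsf r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a permutation of $\{1,2,3\}$ and let $a\in\Oo(T)^\times$. Consider the graph with three inputs and three outputs in which input $j$ is joined to output $\pi(j)$ by an edge labelled $a$, and to output $j$ by an edge labelled $-a$. At each $\tau$, the positive edges form a matching. We denote its permutation by $\pi_a(\tau)$. It is $\pi$ if $a(\tau)>0$ and the identity otherwise.

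In a concatenation of such graphs, the positive edges form three disjoint paths which cover all vertices. The functions from $\Sigma_T$ to the symmetric group obtained in this way form a group $\mathcal G$ under pointwise multiplication.

Let $c:=(1\,2\,3)$ and $\pi:=(1\,2)$. For $S'\subset\Sigma_T$, let $c_{S'}$ be the function equal to $c$ on $S'$ and to the identity elsewhere. Since $\pi c\pi=c^{-1}$ and $c^{-2}=c$, we have
\[
c_{S'}^{-1}\,\pi_a\,c_{S'}\,\pi_a=c_{S'\cap\{a>0\}}.
\]
Moreover $c_{\Sigma_T}\in\mathcal G$, and $c_{S'}c_{S''}=c_{S'\cup S''}$ for disjoint sets $S'$ and $S''$. Hence $c_S\in\mathcal G$.

Take a concatenation giving $c_S$ and add an edge labelled $1$ between inputs $2$ and $3$. Let $\mathsf l$ be input $1$, let $\mathsf r$ be output $1$ and let $\mathsf s$ be output $2$. The path starting at $\mathsf l$ is one tree. It ends at $\mathsf s$ if $\tau\in S$ and at $\mathsf r$ otherwise. The other two paths and the new edge form the second tree.
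\end{proof}

\begin{proposition}\label{prop:absorb}
Let $(M_\sigma)$ be a constructible family of closed $n$-manifolds and let $U:=\{\sigma:M_\sigma\neq\varnothing\}$. Let $X$ be a model such that $X_\sigma$ is the disjoint union of $M_\sigma$ and $r(\sigma)$ copies of $\sph^n$. If $r\in\Aa(U)$, then $(M_\sigma)$ is realizable.
\end{proposition}

\begin{proof}
Write $r=\#(A,a)-\#(A^-,b)$, where $A$ and $A^-$ have support in $U$. Adding to $X$ the model $\{|y|^2=b\}\subset\A^{n+1}_{A^-}$, we may assume that $r=\#(A,a)$. We may also assume that $X$ is projective. By Lemma \ref{lem:morse}, there is a $K$-set $Z\subset X$ such that $Z_\sigma$ meets every component of $X_\sigma$. Fix embeddings of $Z$ and $A$ in $\A^1$.

\smallskip
\emph{Step 1: the points to be joined.} For each $\sigma$, choose $r(\sigma)$ spherical components of $X_\sigma$ whose complement is diffeomorphic to $M_\sigma$. We call them the \emph{extra spheres}, and we call the other components distinguished. Choose a bijection between the extra spheres and the points $e\in A_\sigma$ with $a(e)>0$.

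Let $A':=A\sqcup A$ and denote by $e_0,e_1\in A'_\sigma$ the two copies of $e\in A_\sigma$. Choose a map $s:A'_\sigma\to Z_\sigma$ such that $s(e_0)$ lies on a distinguished component and, if $a(e)>0$, the point $s(e_1)$ lies on the extra sphere corresponding to $e$. This is possible because the support of $A$ is contained in $U$.

These choices can be made constructibly. Extend all the data over a variety $B$ as in Subsection \ref{subsec:models}, small enough that $M_\sigma$ is constant on each component of $B(\R)$. Over such a component, the real points of $Z$ and of $A$, listed in increasing order, are continuous sections. Every component of a fibre of $X$ contains one of the sections of $Z$. We can thus make the same choices over the whole component of $B(\R)$. Then the graph of $s$ is a constructible subset $S$ of $\Sigma_T$, where $T:=A'\times_KZ$.

\smallskip
\emph{Step 2: a cyclic row of spheres.} Write $Z=\{p=0\}\subset\A^1$, with $p$ monic of degree $d$. By Lemma \ref{lem:small}, there is a totally positive $\eta\in K$ such that $q(x):=p(x-\eta)p(x+\eta)$ is separable and, for each $\sigma$, the intervals $[z-\eta,z+\eta]$ with $z\in Z_\sigma$ are disjoint. The equation $|y|^2=q(x)$ defines a model $C$ in the total space of $\Oo_{\PP^1}(d)^{\oplus n}$. Since $q$ is monic, $C$ has a $K$-point $o$ over $x=\infty$.

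For $\sigma\in U$, the locus $C_\sigma$ consists of standard spheres, which we call \emph{beads}. There is one bead over each arc of $\PP^1(\R)$ from $z+\eta$ to $z'-\eta$, where $z'$ follows $z$ in the cyclic order of $Z_\sigma$. Define $l,\rho:Z\to C$ by $l(z):=(z-\eta,0)$ and $\rho(z):=(z+\eta,0)$. These points lie on the beads to the left and to the right of $z$.

\smallskip
\emph{Step 3: the network.} We define a network on $X\sqcup(A'\times_KC)$. Take the graph given by Lemma \ref{lem:selector} for $(T,S)$, and use one copy of $T$ for each of its vertices and for each of its edges, with the given labels. Add three more copies of $T$ as edges with label $1$. At $(e',z)\in T$, they join
\[
\mathsf l\ \text{ to }\ (e',l(z)),\qquad \mathsf r\ \text{ to }\ (e',\rho(z)),\qquad \mathsf s\ \text{ to }\ z\in X.
\]
Finally, add $A$ as a set of edges with label $a$, where $e$ joins $(e_0,o)$ to $(e_1,o)$.

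Let us describe $\Gamma_\sigma$, first without the edges coming from $A$. Fix $e'\in A'_\sigma$ and consider the beads of $\{e'\}\times C_\sigma$. If $z\neq s(e')$, one tree of the selector at $(e',z)$ joins the two beads adjacent to $z$. Its other tree is attached by a single edge to $X_\sigma$. If $z=s(e')$, one tree joins the bead to the left of $z$ to the component of $X_\sigma$ containing $z$. The other tree is attached by a single edge to a bead.

So the beads are linked across every point of $Z_\sigma$ except $s(e')$. They form a chain, attached to $X_\sigma$ only at $s(e')$. At this stage the graph is a forest with one tree for each component of $X_\sigma$, and $(e',o)$ lies in the tree of the component containing $s(e')$.

The edges coming from $A$ now join the tree of each extra sphere, exactly once, to the tree of a distinguished component. Lemma \ref{lem:network} applies and gives the result.
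\end{proof}

\section{Nash-Tognoli theorem over any field \& generic fibres}\label{sec:4}

\begin{proof}[Proof of the Main Theorem]
\emph{Necessity.} The variety $X$ is defined over a finitely generated subfield, so we may assume that $K$ is finitely generated. By density, it suffices to consider orderings given by real embeddings. The Stiefel-Whitney numbers of $X_\sigma$ are the Chern numbers of $X$ modulo $2$ \cite{BH61}. They do not depend on $\sigma$, so (a) follows from Thom's theorem. Condition (b) is given by Lemma \ref{lem:morse}, with $L:=\Oo(Z)$.

\smallskip
\emph{Sufficiency.} We first reduce to a finitely generated field. Choose a finitely generated subfield $K_0$ over which $L$ and $a$ are defined, and which contains finitely many elements whose signs determine $M_P$. To an ordering of $K_0$ associate these signs, the signature of the trace form and the number of real points of $L$. This is a locally constant function. The orderings at which it takes a value not attained on $\Sper K$ form a compact set, and none of them extends to $K$. By compactness, there is a finitely generated field $K_1$, with $K_0\subset K_1\subset K$, to which none of them extends. The family therefore descends to $\Sper K_1$, where it satisfies (a) and (b). So we may assume that $K$ is finitely generated.

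Let $U:=\{\sigma:M_\sigma\neq\varnothing\}$, and take $X$ and $r$ as in Proposition \ref{prop:stable}. We show that one can arrange $r\in\Aa(U)$.

If $n$ is even, then $2r(\sigma)=\chi(X_\sigma)-\chi(M_\sigma)$. The first term belongs to $\Ss(U)$ by Lemma \ref{lem:morse}, because $X_\sigma$ is empty outside $U$. The second belongs to $\Ss(U)$ by (b). Hence $r\in\Aa(U)$ by Lemma \ref{lem:half}.

If $n$ is odd, choose a $K$-set $Z$ with support $U$. Replacing it by a union of copies, we may assume that $\#(Z,1)\geq r$. Write $\#(Z,1)-r=\sum_j\mathbf 1_{U_j}$ with constructible sets $U_j\subset U$. Add to $X$ the models given by Lemma \ref{lem:odd} for the $U_j$, which consist of $s_j$ spheres. The number of extra spheres becomes
\[
r+\sum_js_j=\#(Z,1)+\sum_j(s_j-\mathbf 1_{U_j})\in\Aa(U).
\]

In both cases $(M_\sigma)$ is realizable by Proposition \ref{prop:absorb}. By Lemma \ref{lem:connected}, it is realized by a smooth projective geometrically connected variety $X'$. The locally constant maps $P\mapsto X'[P]$ and $P\mapsto M_P$ agree on the dense subset $\Sigma$, hence everywhere.
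\end{proof}

\begin{corollary}\label{cor:number}
Let $K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_k$, where $k\geq1$, and let $M_1,\dots,M_k$ be closed manifolds of dimension $n\geq1$. There is a smooth projective geometrically connected $K$-variety $X$ of dimension $n$ with $X_{\sigma_i}\cong M_i$ for every $i$ if and only if the $M_i$ are cobordant.
\end{corollary}

\begin{proof}
We check that (a) implies (b). By weak approximation, there is $u_i\in K^\times$ which is positive only at $\sigma_i$. On $K[x]/(x^2-u_i)$, the trace forms with $a=\pm1$ have signature $\pm2$ at $\sigma_i$, and the algebra has no real point over the other embeddings. The numbers $\chi(M_i)$ have the same parity. If they are even, a product of these algebras, taken over indices with $M_i\neq\varnothing$, gives (b). If they are odd, then no $M_i$ is empty, and we also use one factor $K$.
\end{proof}

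The next corollary is the converse to the results of \cite{BH61,CK98,PS97} on generic fibres.

\begin{corollary}\label{cor:fibres}
Let $B$ be a smooth irreducible real variety with real points. Let $S_1,\dots,S_k$ be disjoint nonempty open semialgebraic subsets of $B(\R)$ with dense union, and let $M_1,\dots,M_k$ be nonempty closed manifolds of dimension $n\geq1$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a smooth projective family over a dense Zariski open subset $B^\circ$ of $B$ whose real fibres over $S_i\cap B^\circ(\R)$ are diffeomorphic to $M_i$, for every $i$.
\item[(ii)] The $M_i$ are cobordant and, outside a proper algebraic subset, the function equal to $\chi(M_i)$ on $S_i$ is a sum of signs of rational functions on $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K:=\R(B)$. Locally constant functions on $\Sper K$ correspond to finitely valued semialgebraic functions on $B(\R)$, considered up to sets of smaller dimension \cite[\S7.6]{BCR98}. Under this correspondence, signatures are sums of signs of rational functions. The function $X[P]$ of the generic fibre of a family corresponds to the type of its real fibres, since both are pulled back from a family over a $\Q$-variety. Now apply the Main Theorem.
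\end{proof}

We end by showing that the requirement on empty members in (b) cannot be dropped.

\begin{example}
Let $K:=\R(\!(t_1)\!)\cdots(\!(t_{12})\!)$. Identify $\Sper K$ with $\FF_2^{12}$ through the signs of the $t_i$, so that $0$ is the ordering at which all of them are positive. Let $f(P):=\sum_i\sgn_Pt_i$. If $f(P)\neq0$, let $M_P$ be a closed orientable surface of Euler characteristic $f(P)$. If $f(P)=0$, that is, if $P$ has weight $6$, let $M_P:=\varnothing$. These manifolds are null-cobordant, and $\chi(M_P)$ is the signature of $\langle t_1,\dots,t_{12}\rangle$. We claim that (b) fails.

A formally real finite extension $K'$ of $K$ is henselian, with residue field $\R$ and value group isomorphic to $\Z^{12}$. By the Baer-Krull theorem, $\Sper K'$ is an affine space of dimension $12$ over $\FF_2$, the restriction to $\Sper K$ is an affine map, and the sign of any nonzero element is an affine function. If the image of the restriction has codimension $c$, its nonempty fibres have $2^c$ points. So all signatures of trace forms from $K'$ are $0$ or $\pm2^c$.

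Suppose that $K'$ is a factor of an algebra $L$ as in (b), and that the ordering $0$ extends to $K'$. Then the image is a linear subspace of $\FF_2^{12}$ with no vector of weight $6$. If $c\leq2$, it is the kernel of a matrix with $12$ columns in $\FF_2^2$. Such a matrix has three disjoint pairs of equal columns, and these give a vector of weight $6$ in its kernel. Hence $c\geq3$. It follows that $8$ divides $\chi(M_0)=12$, a contradiction. Thus no smooth projective $K$-surface has the real loci $M_P$.
\end{example}

\end{document}
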